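# A Caccioppoli inequality and a short proof of the Bove–Tartakoff Gevrey theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bove and Tartakoff proved that sums of squares of type $I_0$, a variable-coefficient class containing the Oleinik–Radkevich operator, are Gevrey hypoelliptic of every order $s\ge q/p$. We derive this from one Caccioppoli inequality, followed by the induction used for elliptic equations. No fractional derivatives or pseudodifferential calculus are needed. The same inequality also gives $WF_s(u)=WF_s(Pu)$ for every distribution $u$. The analytic case $p=q$, $s=1$ is included.

## 1. Introduction

Write $x=(t,y)\in\mathbb R\times\mathbb R^2$, with dual variable $\xi=(\tau,\eta)$. Fix integers $1\le p\le q$ and put
$$
\sigma=q/p,\qquad Z_1=\partial_t,\qquad Z_2=t^{p-1}\partial_{y_1},\qquad Z_3=t^{q-1}\partial_{y_2}.
$$
On an open set $\Omega\subset\mathbb R^3$ consider
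$$
P=X_1^2+X_2^2+X_3^2,\qquad X_k=\sum_{j=1}^3m_{kj}(x)Z_j, \tag{1}
$$
where the real matrix $m=(m_{kj})$ is real analytic and invertible at every point.

The operators of type $I_0$ in [BT2, (9.1)–(9.5)] have this form near the origin, up to an overall sign. Indeed, in the notation of that paper,
$$
m=\begin{pmatrix}1&0&0\\ a_{21}&f_2&g_2\\ a_{31}&f_3&g_3\end{pmatrix},
\qquad \det m(0)=f_2(0)\bigl(g_3(0)-\lambda(0)g_2(0)\bigr),
$$
and both factors are nonzero by hypothesis.

**Theorem 1.** *Let $s\ge q/p$, let $U\subset\Omega$ be open, and let $u\in\mathcal D'(U)$. If $Pu\in G^s(U)$, then $u\in G^s(U)$.*

This contains the Gevrey theorem of Bove and Tartakoff [BT2, Theorem 9.1], which assumes that $Pu$ is analytic and concludes that $u$ is microlocally in $G^s$. Their classification into normal forms is a separate result and plays no role here. The proof of Theorem 1 occupies Sections 2 and 3.

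Section 4 goes further and allows the hypothesis on $Pu$ to be microlocal as well.

**Theorem 2.** *If $s\ge q/p$, then $WF_s(u)=WF_s(Pu)$ for every $u\in\mathcal D'(U)$.*

### Previous results

The operator $P$ is $C^\infty$ hypoelliptic by Hörmander [H1]. The general results of Derridj–Zuily [DZ] and, microlocally, Albano–Bove–Chinni [ABC] give Gevrey order $q$.

The model $Z_1^2+Z_2^2+Z_3^2$ is analytic hypoelliptic if $p=q$ (Grushin [G]), and is not if $p<q$ (Baouendi–Goulaouic [BG], Oleinik–Radkevich [OR]). Christ [Chr] and Bove–Tartakoff [BT1] showed that its optimal Gevrey order is $q/p$. Thus the range of $s$ in our theorems cannot be enlarged for the class (1).

Christ's proof uses an adapted FBI transform and approximate solutions in weighted spaces of holomorphic functions. He notes that it allows positive analytic coefficients in front of $Z_2^2$ and $Z_3^2$. Matsuzawa [Ma] treats Grushin operators by an operator-valued pseudodifferential calculus.

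For the full class $I_0$, the proof I know is that of [BT2]. It iterates the subelliptic estimate on the family $t^a\varphi^{(b)}D_{y_2}^{\,r-c}u$, where $c$ may be fractional. It sorts nine kinds of error terms and then counts how powers of $t$, derivatives of the cutoff $\varphi$ and gains of $1/q$ derivative accumulate. The pseudodifferential remainders and frequency cutoffs are only indicated there. See [Chi] for this scheme written out for related operators.

### What is new

The contribution is the proof. Proposition 4 is a Caccioppoli inequality in which shrinking the domain by $d$ costs $d^{-q/p}$, and the right side contains $t^{q-1}v$ in place of $v$. For $|t|\le1$ we have
$$
|t^{q-1}\partial_{y_j}v|\le |Z_{j+1}v|,\qquad j=1,2. \tag{2}
$$
So each application gains one whole $y$-derivative, as for an elliptic equation. What remains is one recursion for one sequence of numbers.

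The ingredients are classical. Inequalities like Lemma 3 go back to Grushin, and a related one produces the exponent in [Chr, §3]. The induction on nested domains is that of Morrey–Nirenberg [MN]. Taking a number of nested domains that grows with the frequency, as in Section 4, also occurs in [Chr].

### Standard facts used

Besides the $C^\infty$ theorem of [H1], we use the following facts from [H2], valid for all $s\ge1$.

**(F1) The wave front set** [H2, §8.4]. By definition, $(x_0,\xi_0)\notin WF_s(u)$ if there are a conic neighbourhood $F$ of $\xi_0$ and a bounded sequence $u_n\in\mathcal E'$, equal to $u$ in a fixed neighbourhood of $x_0$, such that
$$
|\widehat{u_n}(\xi)|\le (Cn^s/|\xi|)^n,\qquad \xi\in F,\ n\ge1. \tag{3}
$$
Such a sequence exists for every closed cone $F$ with $\{x_0\}\times F$ disjoint from $WF_s(u)$. The set $WF_s(u)$ is closed, contains the $C^\infty$ wave front set, and projects onto the $G^s$ singular support.

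**(F2) Elliptic regularity** [H2, Theorem 8.6.1]. For a differential operator $P$ with analytic coefficients,
$$
WF_s(Pu)\subset WF_s(u)\subset WF_s(Pu)\cup\operatorname{Char}P .
$$

**(F3) Ehrenpreis cutoffs** [H2, §§1.4, 8.4]. Given a compact subset of an open set $V$, there is a bounded sequence $\chi_n\in C_c^\infty(V)$, equal to $1$ on that subset, with $0\le\chi_n\le1$ and $|\partial^\alpha\chi_n|\le(Cn)^{|\alpha|}$ for $|\alpha|\le n$.

**(F4) Decomposition** [H2, Corollary 8.4.13], used only in Section 4. If closed cones $\Gamma_1,\Gamma_2$ cover $\mathbb R^3\setminus0$, then each $u\in\mathcal S'$ is a sum $u_1+u_2$ in $\mathcal S'$ with $WF_s(u_j)\subset WF_s(u)\cap(\mathbb R^3\times\Gamma_j)$.

## 2. The Caccioppoli inequality

Let $Z_0$ be the identity operator. By the product rule, (1) can be written as
$$
P=\sum_{i=0}^3\sum_{j=1}^3 Z_i\,a_{ij}\,Z_j , \tag{4}
$$
where the $a_{ij}$ are analytic and $(a_{ij})_{i,j\ge1}=m^{T}m$ is positive definite. In particular, $\operatorname{Char}P\subset\{t=\tau=0\}$. By (F2) and a translation in $y$, it suffices to prove both theorems at $x=0\in\Omega$.

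Put
$$
Q_\rho=(-\rho,\rho)^3,\qquad \|v\|_\rho=\|v\|_{L^2(Q_\rho)},\qquad [v]_\rho=\sum_{j=0}^3\|Z_jv\|_\rho .
$$
A norm without a subscript is the $L^2$ norm on the whole space.

**Lemma 3.** *For $\varphi\in C_c^\infty(\mathbb R)$,*
$$
\|t^{p-1}\varphi\|\le 2\,\|\varphi'\|^{1-1/\sigma}\,\|t^{q-1}\varphi\|^{1/\sigma}.
$$

*Proof.* Assume $\varphi\ne0$. Put $\nu_0=2\|\varphi'\|$ and $\nu_k=\|t^{k-1}\varphi\|$ for $k\ge1$. The Cauchy–Schwarz inequality gives $\nu_k^2\le\nu_{k-1}\nu_{k+1}$ for all $k\ge1$, where for $k=1$ we first write $\int|\varphi|^2=-2\operatorname{Re}\int t\varphi\overline{\varphi'}$. Thus $\log\nu_k$ is convex in $k$, and $\nu_p\le\nu_0^{1-p/q}\nu_q^{p/q}$. ∎

**Proposition 4.** *For each sufficiently small $r>0$ there is a constant $C$ with the following property. Let $r\le\rho<\rho+d\le2r$ and $v\in C^\infty(\overline{Q_{2r}})$. Suppose that $Pv=\sum_{i=0}^3Z_ih_i$ in $Q_{\rho+d}$, with $h_i\in L^2(Q_{\rho+d})$. Then*
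$$
[v]_\rho\le C\Bigl(d^{-\sigma}\|t^{q-1}v\|_{\rho+d}+\sum_{i=0}^3\|h_i\|_{\rho+d}\Bigr). \tag{5}
$$

*Proof.* We take $3r\le1$ and $\overline{Q_{3r}}\subset\Omega$. Choose $\omega\in C_c^\infty(-\rho-d,\rho+d)$ with $0\le\omega\le1$, $\omega=1$ on $[-\rho,\rho]$ and $|\omega'|\le2/d$. Put
$$
\theta(y)=\omega(y_1)\omega(y_2),\qquad \chi=\omega(t)\,\theta(y)^\sigma\in C^1_c,\qquad w=\chi v .
$$
Write $Z=(Z_1,Z_2,Z_3)$, $R=\|vZ\chi\|$ and $H=\sum\|h_i\|_{\rho+d}$.

*The energy estimate.* Test the equation against $\chi\bar w$. The fields $Z_1,Z_2,Z_3$ are skew-symmetric, and
$$
\chi Zv=Zw-vZ\chi,\qquad Z(\chi w)=\chi\,(Zw+vZ\chi).
$$
Taking real parts and using the positivity of $m^Tm$, we get
$$
\|Zw\|^2\le CR^2+C(\|w\|+H)(\|Zw\|+R+\|w\|).
$$
Hence $\|Zw\|\le C(R+H+\|w\|)$, with $C$ independent of small $r$. Poincaré's inequality gives $\|w\|\le4r\|\partial_tw\|$. So for small $r$,
$$
\|w\|+\|Zw\|\le C(R+H). \tag{6}
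$$
From now on constants may depend on $r$.

*The cutoff error.* Since $\partial_t\chi=0$ for $|t|<r$, we have
$$
\|vZ_1\chi\|\le Cd^{-1}\|t^{q-1}v\|_{\rho+d}.
$$
For $j=2,3$ we have $|vZ_j\chi|\le Cd^{-1}\theta^{\sigma-1}|t^{p-1}\varphi|$, where $\varphi=\omega(t)v$. Fix $y$ and apply Lemma 3 and Young's inequality, with norms taken in $t$:
$$
\begin{aligned}
d^{-1}\theta^{\sigma-1}\|t^{p-1}\varphi\|
&\le 2\,\|\theta^\sigma\partial_t\varphi\|^{1-1/\sigma}\bigl(d^{-\sigma}\|t^{q-1}\varphi\|\bigr)^{1/\sigma}\\
&\le\varepsilon\|\partial_tw\|+C_\varepsilon d^{-\sigma}\|t^{q-1}\varphi\|.
\end{aligned}
$$
(For $\sigma=1$ the resulting bound is trivial.) Now take $L^2$ norms in $y$. Since $d^{-1}\le d^{-\sigma}$, we obtain
$$
R\le C\varepsilon\|Zw\|+C_\varepsilon d^{-\sigma}\|t^{q-1}v\|_{\rho+d}.
$$
Insert this in (6) and choose $\varepsilon$ small. Since $w=v$ on $Q_\rho$, (5) follows. ∎

## 3. Proof of Theorem 1

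The $X_j$ generate the same module as the $Z_j$, so they satisfy the bracket condition, and $u$ is smooth by [H1]. Put $f=Pu$ and fix a small $r$ with $\overline{Q_{2r}}\subset U$.

Let $P_\beta$ be the operator (4) with coefficients $a_{ij}^\beta=\partial_y^\beta a_{ij}/\beta!$. By analyticity there is $A\ge1$ with
$$
|a_{ij}^\beta|\le A^{|\beta|+1}\quad\text{on }Q_{2r}. \tag{7}
$$
Since $\partial_y$ commutes with every $Z_j$, Leibniz's rule gives
$$
P\,\partial_y^\alpha u=\partial_y^\alpha f-\sum_{0\ne\beta\le\alpha}\frac{\alpha!}{(\alpha-\beta)!}\,P_\beta\,\partial_y^{\alpha-\beta}u. \tag{8}
$$
The right side already has the form $\sum Z_ih_i$.

Fix an integer $N\ge1$. For $0\le k\le N$ put
$$
\rho_k=2r-\frac{kr}{N},\qquad E_k=\max_{|\alpha|=k}\,[\partial_y^\alpha u]_{\rho_k}.
$$
Let $1\le k=|\alpha|\le N$, and apply (5) to (8) with $\rho=\rho_k$ and $d=r/N$. By (2), $\|t^{q-1}\partial_y^\alpha u\|_{\rho_{k-1}}\le E_{k-1}$. Also $\alpha!/(\alpha-\beta)!\le N^{|\beta|}$, and at most $2^l$ indices $\beta$ have length $l$. Therefore
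$$
E_k\le CN^\sigma E_{k-1}+C\sum_{l=1}^k(2AN)^lE_{k-l}+(CN^s)^k .
$$
Since $1\le\sigma\le s$, there is $C'$, independent of $k$ and $N$, such that with $\Lambda=C'N^s$,
$$
E_k\le\Lambda^k+\sum_{l=1}^k\Lambda^lE_{k-l}.
$$
Thus $e_k=\Lambda^{-k}E_k$ satisfies $e_k\le1+e_0+\dots+e_{k-1}$, and so $e_k\le2^k(1+e_0)$. As $e_0=[u]_{2r}$ does not depend on $N$, we have proved
$$
\|\partial_y^\alpha u\|_r\le C(CN^s)^{|\alpha|},\qquad|\alpha|\le N .
$$

Take $\chi_N\in C_c^\infty(Q_r)$ as in (F3), equal to $1$ on $Q_{r/2}$. Leibniz's rule gives $\|\partial_{y_j}^N(\chi_Nu)\|\le(CN^s)^N$, and hence
$$
|\widehat{\chi_Nu}(\tau,\eta)|\le(CN^s/|\eta|)^N.
$$
So $(0,\xi)\notin WF_s(u)$ when $\eta\ne0$. The remaining covectors $(\tau,0)$ are noncharacteristic and are excluded by (F2). By (F1), $u\in G^s$ near $0$. ∎

This completes the proof of the Bove–Tartakoff theorem.

## 4. Microlocal data: proof of Theorem 2

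We apply Proposition 4 on the same cubes $Q_{\rho_k}$, with a windowed Fourier transform of $u$ in place of $\partial_y^\alpha u$. We keep the notation $P_\beta$ and the bound (7). This proof uses neither Theorem 1 nor [H1].

By (F2), it suffices to take $\xi_0=(0,\eta_0)$ with $(0,\xi_0)\notin WF_s(Pu)$ and prove that $(0,\xi_0)\notin WF_s(u)$. Write $W(v)=\{\xi:(0,\xi)\in WF_s(v)\}$.

### Step 1. Reduction

Choose a closed conic neighbourhood $\Gamma_1\subset\{|\tau|\le|\eta|\}$ of $\xi_0$ that is disjoint from $W(Pu)$. By (F2), $W(u)\cap\Gamma_1\subset\{\tau=0\}$.

Cut $u$ off outside a neighbourhood of $0$ and apply (F4), with $\Gamma_2$ the closure of the complement of $\Gamma_1$. Then $\xi_0\notin W(u_2)$. So we may replace $u$ by $u_1$, multiplied by a function in $C_c^\infty(U)$ equal to $1$ near $0$. Now $u$ and $f=Pu$ have compact support, and
$$
W(f)\subset\{\tau=0\},\qquad \xi_0\notin W(f).
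$$
The $C^\infty$ wave front set of $u$ lies in $\mathbb R^3\times\Gamma_1$, so $\hat u(\tau,\zeta)$ decreases rapidly in $|\tau|\ge2|\zeta|$. If the integer $M$ is at least the order of $u$, it follows that
$$
|\hat u(\tau,\zeta)|\le C_j(1+|\tau|)^{-j}(1+|\zeta|)^{M+j}\qquad\text{for all }j\ge0. \tag{9}
$$

For small $\kappa>0$, the closed cone
$$
F=\{(\tau,\zeta)\neq0:\ |\tau|\ge|\zeta|\ \text{ or }\ \angle(\zeta,\eta_0)\le2\kappa\}
$$
misses $W(f)$. By (F1) there is a bounded sequence $f_n\in\mathcal E'$, equal to $f$ near $0$, that satisfies (3) on $F$. Fix $r$ so small that Proposition 4 applies and $f_n=f$ on $Q_{3r}$. Increase $M$ so that $|\widehat{f_n}(\xi)|\le C(1+|\xi|)^M$ for all $n$ and $\xi$.

### Step 2. Windows

Three constants $\delta\le r/4$, $B\ge2/\delta$ and $K\ge1$ will be fixed, in this order. Consider integers $N\ge M+5$ and frequencies $\eta\in\mathbb R^2$ with
$$
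\angle(\eta,\eta_0)\le\kappa,\qquad \lambda:=|\eta|\ge KN^s. \tag{10}
$$
All constants below are independent of $N$ and $\eta$.

For $0\le k\le N$, let $\mathcal G_k$ be the set of $g\in C_c^\infty((-\delta,\delta)^2)$ such that $|\partial^\beta g|\le(BN)^{|\beta|}$ for $|\beta|\le N+k$. These sets decrease with $k$. If $g\in\mathcal G_k$ and $k\ge1$, then
$$
(BN)^{-1}\partial_jg\in\mathcal G_{k-1},\qquad (2\delta)^{-|\beta|}z^\beta g(z)\in\mathcal G_k\quad\text{for all }\beta. \tag{11}
$$
The second assertion follows by iterating the bound $|\partial^\gamma(z_jg)|\le(\delta+2/B)(BN)^{|\gamma|}$, valid for $|\gamma|\le N+k$.

Define, in the sense of distributions,
$$
T_gv(t,y)=\int v(t,y+z)\,g(z)\,e^{-iz\cdot\eta}\,dz .
$$
This operator commutes with every $Z_j$ and multiplies $\hat v(\tau,\zeta)$ by $\hat g(\eta-\zeta)$. For $g\in\mathcal G_0$,
$$
|\hat g(\zeta)|\le(2BN/|\zeta|)^j,\qquad0\le j\le N. \tag{12}
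$$
By (9), $T_gu$ is smooth. By (9) with $j=2$ and (12) with $j=0$ and $j=M+5$, its $H^1$ norm is at most a constant times a fixed power of $\lambda$.

### Step 3. Iteration

Put
$$
S_k=\sup_{g\in\mathcal G_k}\Bigl([T_gu]_{\rho_k}+\lambda\|t^{q-1}T_gu\|_{\rho_k}\Bigr),\qquad
D=\sup_{g\in\mathcal G_0}\|T_gf\|_{2r}.
$$
By Step 2, $S_0\le C\lambda^{M'}$ for some fixed $M'\ge M+2$.

For small $\delta$, the Taylor series $a_{ij}(t,y+z)=\sum_\beta a_{ij}^\beta(t,y)z^\beta$ converges with all derivatives on $Q_{2r}\times(-\delta,\delta)^2$. Hence, on $Q_{2r}$,
$$
P\,T_gu=T_gf-\sum_{\beta\ne0}P_\beta\,T_{z^\beta g}u .
$$
Let $g\in\mathcal G_k$ with $k\ge1$, and assume $4A\delta\le1$. By (7) and (11), the sum has the form $\sum Z_ih_i$ with
$$
\sum_i\|h_i\|_{\rho_{k-1}}\le C\sum_{\beta\ne0}(2A\delta)^{|\beta|}S_{k-1}\le C\delta S_{k-1}.
$$
Proposition 4 therefore gives
$$
[T_gu]_{\rho_k}\le CD+C(\delta+N^\sigma/\lambda)S_{k-1}.
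$$

Next, integration by parts gives $i\eta_jT_gu=\partial_{y_j}T_gu+T_{\partial_jg}u$. Choose $j$ with $|\eta_j|\ge\lambda/2$. By (2) and (11),
$$
\lambda\|t^{q-1}T_gu\|_{\rho_k}\le2[T_gu]_{\rho_k}+2(BN/\lambda)S_{k-1}.
$$
Since $N\le N^\sigma\le\lambda/K$, the last two estimates yield
$$
S_k\le C_1D+C_1(\delta+B/K)S_{k-1},
$$
with $C_1$ independent of $\delta$, $B$ and $K$.

Fix $\delta$ small enough that also $C_1\delta\le1/4$. By (F3), we can fix $B\geq 2/\delta$ so that, for every $N$, the set $\mathcal G_N$ contains a function $g_N\ge0$ equal to $1$ on $[-\delta/2,\delta/2]^2$. If $K\ge4C_1B$, then $S_k\le C_1D+\frac12S_{k-1}$, and so
$$
S_N\le2C_1D+C\lambda^{M'}2^{-N}. \tag{13}
$$

### Step 4. The data term

On $Q_{2r}$ we have $T_gf=T_gf_N$. For $\xi=(\tau,\zeta)$ put $\mu=\lambda+|\xi|$. If $c=c(\kappa)>0$ is small, then

- either $|\zeta-\eta|\ge c\mu$,
- or $\xi\in F$ and $|\xi|\ge c\mu$.

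Indeed, suppose $|\zeta-\eta|<c\mu$. If $|\xi|\le4\lambda$, then $|\zeta-\eta|<5c\lambda$, so $\angle(\zeta,\eta)\le\kappa$ and $|\zeta|\ge\lambda/2\ge\mu/10$. If $|\xi|>4\lambda$, then $|\xi|\ge\mu/2$ and $|\zeta|\le|\xi|/2$, so $|\tau|\ge|\zeta|$.

In the first case use (12) with $j=N$. In the second use (3) for $f_N$. In both cases,
$$
|\hat g(\eta-\zeta)\widehat{f_N}(\xi)|\le C\mu^M(C_2N^s/\mu)^N,
$$
with $C_2$ independent of $K$. Fix $K\ge\max(1,4C_1B,2C_2)$. By (10), the right side is at most $C2^{-N}\lambda^{M+2}\mu^{-2}$. Plancherel's theorem gives $D\le C\lambda^{M+2}2^{-N}$. Thus (13) implies
$$
\|T_{g_N}u\|_r\le C\lambda^{M'}2^{-N}. \tag{14}
$$

### Step 5. Return to the wave front set

Take $\psi\in C_c^\infty(Q_r)$ equal to $1$ on $Q_{r/2}$, and put
$$
\phi_N(t,y)=\Bigl(\int g_N\Bigr)^{-1}\int\psi(t,y-z)g_N(z)\,dz .
$$
The $\phi_N$ are bounded in $C_c^\infty$ and equal $1$ on $Q_{r/4}$. In particular, $|\widehat{\phi_Nu}(\xi)|\le C(1+|\xi|)^M$ for all $\xi$. If $\xi=(\tau,\eta)$ and (10) holds, then (14) and $\int g_N\ge\delta^2$ give
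$$
|\widehat{\phi_Nu}(\xi)|
=\Bigl(\int g_N\Bigr)^{-1}\Bigl|\int T_{g_N}u(x)\,\psi(x)e^{-ix\cdot\xi}\,dx\Bigr|
\le C|\xi|^{M'}2^{-N}. \tag{15}
$$

Take $\chi_\ell\in C_c^\infty(Q_{r/4})$ as in (F3), equal to $1$ on $Q_{r/8}$. Set $u_n=\chi_\ell u$ with $\ell=n+M+4$. This sequence is bounded in $\mathcal E'$, and
$$
\|\widehat{\chi_\ell}\|_{L^1}\le C,\qquad |\widehat{\chi_\ell}(\vartheta)|\le(C\ell/|\vartheta|)^\ell .
$$

Let $\xi$ be large and lie in a small conic neighbourhood of $\xi_0$. Choose $N=\lfloor(|\xi|/2K)^{1/s}\rfloor$. For a small fixed $c>0$, (15) applies at $\xi-\vartheta$ whenever $|\vartheta|\le c|\xi|$. Since $u_n=\chi_\ell\cdot\phi_Nu$, its Fourier transform is a convolution. Splitting that integral at $|\vartheta|=c|\xi|$ gives
$$
\begin{aligned}
|\widehat{u_n}(\xi)|
&\le C|\xi|^{M'}2^{-N}+C\int_{|\vartheta|>c|\xi|}(C\ell/|\vartheta|)^\ell\,|\vartheta|^M\,d\vartheta\\
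&\le Ce^{-c'|\xi|^{1/s}}+(Cn/|\xi|)^n\ \le\ (Cn^s/|\xi|)^n .
\end{aligned}
$$
The last step uses $e^{-a}\le(sn/a)^{sn}$ for $a>0$. For bounded $\xi$ the same estimate holds after increasing $C$. This is (3), so $(0,\xi_0)\notin WF_s(u)$. ∎
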